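\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\begin{frontmatter}

\title{Uniqueness and nondegeneracy of ground states of scalar field equations with critical exponential growth in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $0<\lambda<1$ the equation $-\Delta u+u=\lambda ue^{u^2}$ in $\R^2$ has, up to translations, exactly one positive solution vanishing at infinity, and that this solution is nondegenerate. The same holds for $-\Delta u+\omega u=\lambda u(e^{\alpha u^2}-1)$ for all $\omega,\lambda,\alpha>0$. These nonlinearities are critical for the Trudinger-Moser inequality and violate the classical uniqueness criteria. The proof takes the logarithm of the energy as independent variable and constructs explicit barriers for the resulting Riccati equation.
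\end{abstract}

\begin{keyword}
Trudinger-Moser inequality\sep ground state\sep uniqueness\sep nondegeneracy
\MSC 35J61\sep 35A02\sep 35B33\sep 34B40
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $f$ be a smooth function with $f(0)=0$ and $f'(0)<0$. A ground state is a solution of
\begin{equation}\label{general}
\Delta u+f(u)=0,\quad u>0\quad\text{in }\R^N,\qquad u(x)\to0\quad\text{as }|x|\to\infty.
\end{equation}
For $f(u)=u^p-u$, uniqueness was proved by Coffman \cite{Co} when $N=p=3$, by McLeod-Serrin \cite{MS} for a range of exponents, and by Kwong \cite{Kw} in general. Wider classes of $f$ were treated by Peletier-Serrin \cite{PeS}, McLeod \cite{Mc}, Pucci-Serrin \cite{PS} and Serrin-Tang \cite{ST}. When $N=2$, the critical growth is $e^{\alpha u^2}$, by the Trudinger-Moser inequality \cite{Mo,Tr}. Existence is due to Berestycki-Gallou\"et-Kavian \cite{BGK} below this growth. For critical growth see Atkinson-Peletier \cite{AP}, Cao \cite{Cao} and Ruf-Sani \cite{RS}.

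Our subject is the model critical problem
\begin{equation}\label{main}
-\Delta u+u=\lambda ue^{u^2},\quad u>0\quad\text{in }\R^2,\qquad u(x)\to0\quad\text{as }|x|\to\infty.
\end{equation}
The following is known.

\medskip\noindent{\bf Theorem A (\cite{AP,RS}, \cite{GNN}).} {\it Let $0<\lambda<1$. Then (\ref{main}) has a solution. Every solution is radial about some point, and $u'(r)<0$ for $r>0$.}\medskip

Ground states with exponential nonlinearity determine the thresholds of global dynamics for the planar Klein-Gordon and Schr\"odinger equations \cite{DKM,IMN}. To our knowledge, their uniqueness has remained open. In the plane, the criterion of \cite{PS} asks that $F/f$ be nondecreasing, where $F$ is the primitive of $f$. Criteria of the type of \cite{Kw,Mc,ST} ask that $uf'/f$ be nonincreasing where $f>0$. For (\ref{main}) we have $F/f\sim1/(2u)$ and $uf'/f\sim2u^2$ as $u\to\infty$, so both conditions fail.

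The closest uniqueness results concern the Dirichlet problem on a ball, without the term $+u$. See Tarsi \cite{Ta} and Adimurthi-Karthik-Giacomoni \cite{AKG} for solutions of large height, and Chen-Lu-Xue-Zhu \cite{CLXZ} for $-\Delta u=\lambda ue^{u^2}$ on the disc. Recently Majdoub \cite{Ma} studied radial bound states at Trudinger-Moser growth and stated several conjectures. The first concerns the ground state, and another predicts that uniqueness fails for nodal solutions.

We settle the question for positive solutions, in the whole range of parameters.

\medskip\noindent{\bf Theorem 1.1.} {\it For every $0<\lambda<1$, problem (\ref{main}) has exactly one solution up to translations.}

\medskip\noindent{\bf Theorem 1.2.} {\it Let $0<\lambda<1$ and let $u$ solve (\ref{main}). Every bounded solution of
$$-\Delta v+v=\lambda(1+2u^2)e^{u^2}v\quad\text{in }\R^2$$
is a linear combination of $\partial_1u$ and $\partial_2u$.}\medskip

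After a dilation, the equation in (\ref{main}) becomes
\begin{equation}\label{ode}
u''+\frac{u'}r+f(u)=0,\qquad f(u)=uG'(u^2),\qquad G(s)=e^s-1-\mu s,
\end{equation}
with $\mu=1/\lambda>1$. The equation $-\Delta u+\omega u=\lambda u(e^{\alpha u^2}-1)$ reduces to (\ref{ode}) with $\mu=1+\omega/\lambda$. Hence both theorems hold for it too, for all $\omega,\lambda,\alpha>0$.

As in \cite{Co,Kw,Mc}, the task is to show that the derivative of a ground state with respect to its height tends to $-\infty$. We use the logarithm of the energy $u'^2+G(u^2)$ as time. (Describing a solution by its energy is also the idea behind Espinosa's tunneling potential \cite{Es}.) The linearized equation then becomes
$$\ddot\varphi+(\kappa^2+2\kappa)\varphi=0,\qquad\kappa=G(u^2)/u'^2,$$
and we need a lower barrier for $\dot\varphi/\varphi$. The simplest barrier is $\kappa$ itself, which corresponds to the Pucci-Serrin condition. In general we use a barrier made of three explicit pieces. The first piece incurs a loss $w$, which the last piece has to absorb. We show that $w\le9/25$ if $\mu\le4$ and $w\le3/5$ if $\mu>4$, and that these amounts can be absorbed. The only numerical input is the evaluation of elementary functions at the points indicated in the proofs.

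Section 2 contains inequalities for functions of one variable. Section 3 describes the profile of a ground state and estimates $w$. The barriers are constructed in Section 4, and both theorems are proved in Section 5.

\section{Key estimates}

Put $m=\mu-1$ and let $s_0>\log\mu$ be the positive zero of $G$. For $s>0$ define
$$\Gamma=sG'-G=(s-1)e^s+1,\qquad n=s\Gamma'/\Gamma.$$
For $s>s_0$ define
$$b=\frac{G'}G,\qquad B=sb,\qquad S=\frac{sG''}{G'},\qquad T=G(B-S),\qquad g=\frac{B}{2\sqrt s},\qquad\delta=B-\log G.$$

\noindent{\bf Lemma 2.1.} {\it We have $n\ge2+2s/3$ for $s>0$. On $(s_0,\infty)$ the following hold.

(i) $B>2$, $b>1$ and $S>0$.

(ii) $T>0$ and $sT'\ge T$. The functions $b$ and $\delta$ are decreasing.

(iii) There is $s_c>s_0$ such that $g$ is strictly decreasing on $(s_0,s_c]$ and strictly increasing on $[s_c,\infty)$.

(iv) With $\varpi=(1+\mu s)e^{-s}<1$, we have $b\le1/(1-\varpi)$ and $\delta\le(s+1)\varpi/(1-\varpi)$.}

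\medskip\noindent{\it Proof.} We have $\Gamma=\sum_{j\ge2}(j-1)s^j/j!$. The coefficient of $s^j/j!$ in $s\Gamma'-(2+2s/3)\Gamma$ is $(j-2)(j-3)/3\ge0$, which gives the bound on $n$. The series also shows $\Gamma>G$, so $B>2$. Since $s>\log\mu>1-1/\mu$, we have $G'>0$ and $G'-G=\mu s+1-\mu>0$. This proves (i).

The function $T/s=G'-GG''/G'$ is positive at $s_0$ and has derivative $\mu Ge^s/G'^2>0$. Moreover $\delta'=sb'=b(S-B)$. This proves (ii). Part (iv) follows from $G=e^s(1-\varpi)$ and $G'<e^s$.

For (iii), note that $2sg'/g=1+2S-2B$. Thus $g'$ has the sign of $g_*-g$, where $g_*=(S+1/2)/(2\sqrt s)$. With $t=s-\log\mu$ we have $S=s+(t+\log\mu)/(e^t-1)$, which is convex. Hence the sublevel sets of $g_*$ are intervals. Also $g\to\infty$ at both ends of $(s_0,\infty)$. Suppose $g'(a_1)>0>g'(a_3)$ with $a_1<a_3$. Let $a_0$ minimize $g$ on $(s_0,a_1]$ and let $a_2$ maximize $g$ on $[a_1,a_3]$. Both are critical points, so
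$$g_*(a_0)=g(a_0)<g(a_2)=g_*(a_2),\qquad g_*(a_3)<g(a_3)<g_*(a_2).$$
This is impossible, as $a_0<a_2<a_3$. Since $g$ is analytic, (iii) follows. \hfill$\Box$

\medskip\noindent{\bf Lemma 2.2.} {\it If $\mu\ge4$, $0<s\le s_0$ and $0<D\le6/5$, then $\Gamma\,(D+2-n)\le|G|D^2/4$.}

\medskip\noindent{\it Proof.} Since $D+2-n\le D-2s/3$, we may assume $s<9/5$. Expanding in powers of $s$,
$$s(4s+1-e^s)-(4-2s)\Gamma=s^2-\frac56s^3+\sum_{j\ge5}\frac{(2j-1)(j-4)}{j!}s^j.$$
This is positive for $s\le6/5$. For $s\ge6/5$, the terms $j=5,6$ show that it is at least $s^2(1-5s/6+s^3/9)>0$. Hence $\Gamma\le s|G|/(4-2s)$. It remains to check $s(D-2s/3)\le(4-2s)D^2/4$, that is,
$$\tfrac23s^2-(D+\tfrac12D^2)s+D^2\ge0.$$
This holds because $(1+D/2)^2<8/3$. \hfill$\Box$\medskip

The next functions do not depend on $\mu$. For $y>0$ put
$$\kappa_0=\frac1{e^y-1},\qquad M=y(1+\kappa_0)-1,\qquad p=\kappa_0M,$$
\begin{equation}\label{Phi}
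\Phi=\frac{pM}{1-p}\Big(2M-4+8p+\frac M9\,{\bf 1}_{\{M>6\}}\Big)_+.
\end{equation}

\noindent{\bf Lemma 2.3.} {\it We have $0<M<y$, $M'=1-p$, $0<p<1/2$ and $pM\le0.29$. Moreover
$$\Phi=0\ \text{ on }(0,1],\qquad\Phi(y)\le\min\{0.51,\ 2.5/y\}\ \text{ for all }y>0.$$}
\noindent{\it Proof.} The bounds on $M$ are immediate. Differentiation gives
$$M'=1-p,\qquad p'=\kappa_0-(1+2\kappa_0)p,\qquad(\log pM)'=(2-M-3p)/M.$$
With $t=y/2$ we have $M''=(t\cosh t-\sinh t)/(2\sinh^3t)$. This is positive, and it is decreasing because the ratios $4j/(3^{2j+1}-3)$, $j\ge1$, of the Taylor coefficients decrease. So $p$ is decreasing and convex, with $p(0+)=1/2$.

The convex function $M+3p$ starts at $3/2$ and crosses $2$ between $y=2.1$ and $y=2.2$. Hence $pM\le p(2.1)M(2.2)<0.29$, and $pM$ decreases on $[2.2,\infty)$. The convex function $L=M+4p-2$ has $L(0+)=0$ and $L(1)<-0.06$. So $\Phi=0$ on $(0,1]$, and $L_+$ is nondecreasing.

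Let $\Phi_0=2pML_+/(1-p)$. At $y=2.2,\,3.2,\,3.4$ we have $L<0.21,\,0.734,\,0.866$. At $y=2.2,\,3.2$ we have $pM/(1-p)<0.332,\,0.258$. By the monotonicity just proved, $\Phi_0<0.49$ on $(0,3.4]$.

For $y\ge3.4$ we have $p<0.087$, $|p'|<0.059$ and $L'>0.679$. Also
$$p''=(1+2\kappa_0)|p'|-\kappa_0(1+\kappa_0)(1-2p)\le|p'|,\qquad|p'|\le p(1-0.8/M),$$
and $M^2(\log pM)''=3|p'|M-(2-3p)(1-p)<0$. Therefore
\begin{align*}
L^2(\log\Phi_0)''&\le|p'|L(5+1.2L)-L'^2\\
&\le pML\,(1-0.8/M)(1.2+3.1/M)-0.46\le0.84\,\Phi_0-0.46.
\end{align*}
So $\Phi_0$ is log-concave on the maximal interval $J\subset[3.4,\infty)$ that contains $4.5$ and on which $\Phi_0<0.54$. This interval contains $[4.4,4.6]$, again by monotonicity of the factors. To four decimals,
$$\Phi_0(4.4)=0.5042,\qquad\Phi_0(4.5)=0.5045,\qquad\Phi_0(4.6)=0.5034.$$
Log-concavity gives $\Phi_0\le\Phi_0(4.5)^2/\Phi_0(4.6)<0.51$ on $J$, and hence $J=[3.4,\infty)$. The log-concave function $y\Phi_0$ takes the values $2.446$, $2.456$, $2.443$, $2.123$ at $y=5.1,\,5.3,\,5.5,\,6.5$. So $y\Phi_0<2.5$ everywhere, and $y\Phi_0<2.13$ for $y\ge6.5$. Finally, $\Phi=\Phi_0$ unless $M>6$, and in that case $y>6.5$ and $\Phi\le\frac{13}{12}\Phi_0$. \hfill$\Box$

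\section{Ground states and their profiles}

In Sections 3 and 4, $u$ is a radial ground state of (\ref{ode}). We write $s=u^2$ and $\sigma=u(0)^2$, and the functions $G,\Gamma,B,\dots$ are evaluated at $s$. Since $f'(0)=-m$, we have $u'/u\to-\sqrt m$ and $u''/u\to m$ as $r\to\infty$.

\subsection{The energy as time}

Let $E=u'^2+G$ and $H=r^2E$. Then $E'=-2u'^2/r$ and $E(\infty)=0$. Hence $E>0$, $\sigma>s_0$, and $E$ is comparable to $u^2/r$ for large $r$. Set
$$\tau=-\tfrac12\log E\in(\tau_0,\infty),\qquad\tau_0=-\tfrac12\log G(\sigma).$$
A dot denotes $d/d\tau=(rE/u'^2)\,d/dr$. Let $\tau_*$ be the time at which $s=s_0$. Define
$$\kappa=\frac G{u'^2},\qquad k=\frac GE=\frac\kappa{1+\kappa},\qquad X=\frac{u|u'|}{rE},\qquad h=\frac1X,$$
$$q=\frac{sG'}{u'^2},\qquad\eta=\frac\Gamma{u'^2}=q-\kappa,\qquad\Pi=2\kappa X-q=(2X-1)\kappa-\eta.$$
Note that $1+\kappa=E/u'^2>0$. From (\ref{ode}) we obtain
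\begin{equation}\label{sys}
\dot E=-2E,\quad\dot H=2\kappa H,\quad\dot s=-2hs,\quad\dot\kappa=2(1+\kappa)(h\Pi-\kappa),\quad\dot X=-1-\Pi.
\end{equation}
Since $q=(1+\kappa)sG'/E$, we have $\dot q=2q(h\Pi-\kappa+1-h)-2hn\eta$. This gives
\begin{equation}\label{Pi}
\dot\Pi=2\Pi-2\kappa-2hY,
\end{equation}
where
$$Y=q(2X+\Pi-1)-n\eta=\eta(2X+\Pi-n)+(1+\kappa)\Pi.$$
For $\tau<\tau_*$ we have $n\eta=qS$.

\medskip\noindent{\bf Lemma 3.1.} {\it $X$ is bounded, and $X>1$ everywhere.}

\medskip\noindent{\it Proof.} At $r=0$ we have $X=B(\sigma)/2>1$. Boundedness follows from the behaviour of $E$ at infinity. By (\ref{sys}),
$$\frac d{d\tau}\big(H(X-1)\big)=H(1+\kappa)\Big(\frac\Gamma E-1\Big),\qquad\frac d{d\tau}\frac\Gamma E=2(1-hn)\frac\Gamma E.$$
Suppose $X=1$ at some first time. Then $\Gamma\le E$ at that time. Since $n>2$, the ratio $\Gamma/E$ strictly decreases as long as $X<2$. So $H(X-1)$ is negative and decreasing at all later times. But $H(X-1)=ru|u'|-H\to0$ as $r\to\infty$, a contradiction. \hfill$\Box$

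\subsection{The core}

On $(\tau_0,\tau_*)$ put
$$N=2X-B,\qquad\varepsilon=hN,\qquad\ell=X/u,\qquad y=\log(E/G).$$
(From now on $N$ denotes this function and not the dimension.) Then $\Pi=\kappa N$, $N=2u(\ell-g)$, $hB=2-\varepsilon$ and $\kappa=\kappa_0(y)$. Using $sB'=B(1+S-B)$, we get
\begin{equation}\label{core}
\dot y=2(1-\varepsilon),\qquad\dot\ell=-2\kappa(\ell-g),\qquad\dot N=2(1-\varepsilon)-2\kappa N-2(2-\varepsilon)(B-S).
\end{equation}

\noindent{\bf Lemma 3.2.} {\it If $\sigma\le s_c$, then $\Pi<0$ on $(\tau_0,\infty)$. If $\sigma>s_c$, there is $\tau_1\in(\tau_0,\tau_*)$ such that $\Pi>0$ on $(\tau_0,\tau_1)$ and $\Pi<0$ on $(\tau_1,\infty)$. In that case $0<N\le M(y)$ on $(\tau_0,\tau_1)$.}

\medskip\noindent{\it Proof.} For $\tau\ge\tau_*$ we have $\kappa\le0$, so $\Pi<0$. On $(\tau_0,\tau_*)$ the function $H(\ell-g)$ starts at $0$, has derivative $2hsHg'(s)$, and tends to $-\infty$ at $\tau_*$. The assertions on the sign of $\Pi$ now follow from Lemma 2.1(iii).

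On $(\tau_0,\tau_1)$ we have $0<\varepsilon<2$ and $B>S$. By (\ref{core}) and $M'=1-\kappa M$,
$$\frac d{d\tau}\big(N-M(y)\big)\le-2\kappa(N-M)-2\varepsilon\kappa M.$$
So $H(N-M)$ decreases from the value $0$. \hfill$\Box$

\subsection{The loss in the core}

Assume $\sigma>s_c$. We call $(\tau_0,\tau_1)$ the core, and a subscript $1$ indicates the value at $\tau_1$. In the core, $0<\Pi\le p(y)<1/2$. Define the nondecreasing function
\begin{equation}\label{w}
w(\tau)=\int_{\tau_0}^\tau h(1-\Pi)\,\Phi(y)\,d\tau.
\end{equation}

\noindent{\bf Lemma 3.3.} {\it We have $w_1\le9/25$ if $\mu\le4$, and $w_1\le3/5$ if $\mu>4$. In both cases $w_1\le1-k$ on $[\tau_1,\tau_*]$.}

\medskip\noindent{\it Proof.} The function $j=hs$ satisfies $\frac d{d\tau}\log j=-h(1-\Pi)$. In the core it decreases from $2/b(\sigma)<2$ to $j_1=2/b_1$. Hence
\begin{equation}\label{wlog}
w_1=\int_{j_1}^{2/b(\sigma)}\Phi(y)\,\frac{dj}j\le0.51\log b_1.
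\end{equation}
The function $A=\log E-2X$ satisfies $\dot A=2\Pi$. So $A\ge-d$ in the core, where $d=\delta(\sigma)$. In the core $\ell$ decreases from $g(\sigma)$ to $g(s_1)$, and $4g^2=sb^2$. Since $\sigma>s_c$, Lemma 2.1 shows that for any $\bar s>s_0$,
\begin{equation}\label{d}
\bar s\,b(\bar s)^2<s_1b_1^2\quad\Longrightarrow\quad\sigma>\bar s\ \text{ and }\ d\le\frac{(\bar s+1)\varpi(\bar s)}{1-\varpi(\bar s)}.
\end{equation}

{\it Step 1. The case $\mu>4$.} Here $s_1>s_0>2.33$. If $b_1\le3.2$, then (\ref{wlog}) gives $w_1<3/5$. So let $\beta=b_1-1>2.2$. For $\bar s=5s_1$ we have $\varpi(\bar s)\le5e^{-4s_1}$, and (\ref{d}) gives $d<0.01$. When $j_1\le j\le2-j_1$,
$$y=A+2X-\log G\ge2X-s-d=\ell^2j(2-j)-d\ge\ell_1^2j_1(2-j_1)-d=s_1\beta-d\ge2.32\beta.$$
Split the integral in (\ref{wlog}) at $j=2-j_1$. By Lemma 2.3,
$$w_1\le0.51\log\Big(1+\frac1\beta\Big)+\frac{2.5}{2.32}\,\frac{\log\beta}\beta<0.192+0.397<\frac35.$$

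{\it Step 2. A lower bound for $m$.} Let $\mathcal K(r)=K_0(\sqrt m\,r)$, where $K_0$ is the modified Bessel function. The Wronskian $r(u'\mathcal K-u\mathcal K')$ has derivative $-r\mathcal Ku(e^s-1)<0$ and tends to $0$ at infinity. So it is positive. Recall that $0<-tK_0'(t)<1$ and $K_0(t)>\log(2/t)-\gamma_E$, where $\gamma_E$ is Euler's constant. It follows that $u/(r|u'|)>\mathcal K$, and hence
\begin{equation}\label{bessel}
mr^2\exp\big(2u/(r|u'|)\big)>4e^{-2\gamma_E}>1.26.
\end{equation}
Put $Z=u/\sqrt H=X\sqrt{1+\kappa}$. At $\tau_*$ it equals $u/(r|u'|)$. On $[\tau_1,\tau_*]$ we have $\kappa\ge0$ and $Z>1$, so
$$\frac d{d\tau}(\log r+Z)=1+\kappa-\sqrt{1+\kappa}-\kappa Z\le0.$$
Thus $mr_1^2e^{2Z_1}>1.26$. Now $r^{-2}=(1+\kappa)\ell^2e^{A+2X}$, $2Z-2X\le\kappa X$ and $\log(1+\kappa)\ge k$. Therefore
\begin{equation}\label{excl}
m>0.315\,s_1b_1^2\,\exp\big(-d-(\kappa_1X_1-k_1)\big).
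\end{equation}

{\it Step 3. The case $\mu\le4$.} By (\ref{wlog}) it suffices to show $b_1<2$. Suppose $b_1\ge2$, and put
$$s'=1.25+0.6m,\qquad\bar s=4.2+2m.$$
Both $\varpi(\bar s)=(5.2+6.2m+2m^2)e^{-4.2-2m}$ and $(\bar s+1)\varpi(\bar s)$ decrease in $m$. In particular $\varpi(\bar s)<0.078$, so $\bar s>s_0$ and $\bar s\,b(\bar s)^2<1.18\,\bar s<4s'$.

We claim that $s_1b_1^2\ge4s'$. This is clear if $s_1\ge s'$, so let $s_1<s'$. Since $e^t\le1+t+1.01t^2$ on $[0,1.8]$,
$$e^{s'}\le3.5+2.1m+1.28m^2\le3.5+2.7m+1.2m^2=\mu(2s'-1)+2.$$
This says that $b(s')\ge2$. Then $g(s')>g(\bar s)$ with $s'<\bar s$, which forces $s'<s_c$. Hence $g(s_1)>g(s')$, and the claim follows.

By (\ref{d}), we have $d\le0.44,\ 0.21,\ 0.07$ for $m$ in $(0,1]$, $[1,2]$, $[2,3]$ respectively. At $\tau_1$ we have $G\le G'/2<e^s/2$ and $s=2X/b\le X$. With $t=X_1-1$ and $C=e^{d-1}/2<0.3$, this gives $k_1\le Ce^{-t}$. Using $e^t\ge\sqrt e\,(t+1/2)$, we get
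$$\kappa_1X_1-k_1=\frac{k_1(t+k_1)}{1-k_1}\le\frac{C(t+C)}{e^t-C}\le\frac C{\sqrt e}.$$
On the three intervals, the exponential in (\ref{excl}) is therefore at least $c_0=0.53,\ 0.70,\ 0.82$ respectively. So $m>c_0(1.575+0.756m)$, which is false on each interval. Hence $b_1<2$.

{\it Step 4. The last assertion.} We may assume $w_1>0$. By Lemma 2.3, $y>1$ somewhere in the core. By (\ref{core}), $y$ decreases only where $\varepsilon>1$, and there $y>N>B>2$. Hence $y_1>1$ and $1-k_1>1-e^{-1}>3/5$. Finally, $k$ decreases on $[\tau_1,\tau_*]$ by (\ref{sys}). \hfill$\Box$

\section{The linearized equation}

\subsection{A Riccati equation}

Let $v$ solve
\begin{equation}\label{lin}
v''+\frac{v'}r+f'(u)v=0,\qquad v(0)=1,\quad v'(0)=0,
\end{equation}
and put
$$\vartheta=-\frac v{u'},\qquad\varphi=\frac{r(u'v'-u''v)}{\sqrt E}.$$
We have $(r(u'v'-u''v))'=-u'v/r$. Consequently
$$\dot\varphi=\varphi+\sqrt E\,\vartheta,\qquad\sqrt E\,\dot\vartheta=-(1+\kappa)^2\varphi,$$
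and so $\ddot\varphi+(\kappa^2+2\kappa)\varphi=0$. As $r\to0$, the function $\varphi$ is positive and comparable to $r$. Taylor expansion at $r=0$ gives
$$\rho:=\frac{\dot\varphi}\varphi=1-(1+\kappa)\frac\vartheta{r\vartheta'}=\kappa+O(1).$$

We call a locally Lipschitz function $\psi$ a {\it barrier} if
$$\cR[\psi]:=\dot\psi+\psi^2+\kappa^2+2\kappa\le0\quad\text{almost everywhere}.$$
With $\Psi=\exp\int\psi\,d\tau$ we have
\begin{equation}\label{wr}
\frac d{d\tau}\big(\Psi(\dot\varphi-\psi\varphi)\big)=-\cR[\psi]\,\Psi\varphi.
\end{equation}
Hence, if $\varphi>0$ and $\rho\ge\psi$ at some time, both inequalities persist as long as $\psi$ is a barrier. The comparison may also start at $\tau_0$, provided $\psi-\kappa$ is bounded there. Indeed, $\Psi$ is then comparable to $\sqrt H$, and the Wronskian in (\ref{wr}) tends to $0$ at $\tau_0$.

By (\ref{sys}),
\begin{equation}\label{Rk}
\cR[\kappa]=2(1+\kappa)h\Pi,
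\end{equation}
so $\kappa$ is a barrier wherever $\Pi\le0$. More generally, let $w\in[0,1)$ be a constant, let $z=X-w$, and let $\chi$ be locally Lipschitz. By (\ref{Pi}) and (\ref{Rk}), the function $\psi=\kappa-(1+\Pi-\chi)/z$ satisfies
\begin{equation}\label{Rz}
z\,\cR[\psi]=2h\big(Y-w(1+\kappa)\Pi\big)+\dot\chi+2\kappa\chi+\frac{\chi(\chi-1-\Pi)}z.
\end{equation}
On $(\tau_0,\tau_*)$ we shall also use $\Theta=2T/E=2k(B-S)$. By Lemma 2.1(ii),
\begin{equation}\label{Theta}
\Theta>0,\qquad\dot\Theta\le2(1-h)\Theta.
\end{equation}

\subsection{Three barriers}

\noindent{\bf Lemma 4.1.} {\it Let $\sigma>s_c$, let $w(\tau)$ be given by (\ref{w}), and put $\chi=\min\{1,\Theta\}$. Then
$$\psi=\kappa(1+\varepsilon+\varepsilon^2)-\frac{1-\chi}{X-w(\tau)}$$
is a barrier on $(\tau_0,\tau_1]$, and $\psi-\kappa$ is bounded.}

\medskip\noindent{\it Proof.} Boundedness follows from $\kappa\varepsilon=h\Pi$, $0<\varepsilon<2$ and $w\le3/5$. Write $U=\kappa(1+\varepsilon+\varepsilon^2)$ and $z=X-w(\tau)$. By (\ref{sys}) and (\ref{core}),
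$$\dot\kappa=-2\kappa(1+\kappa)(1-\varepsilon),\qquad\dot h=h^2+h\kappa\varepsilon,\qquad\dot\varepsilon=(2-\varepsilon)\big(h-\kappa\varepsilon-2h(B-S)\big).$$
Substituting these and collecting terms, we find
\begin{equation}\label{RU}
\cR[U-h]=h^3\kappa N^2\big(2N-4+(6+\varepsilon)\kappa N\big)-h\Theta(1+\kappa)(2-\varepsilon)(1+2\varepsilon).
\end{equation}
Moreover $\cR[U]=\cR[U-h]+h^2\Pi+2hU$, and
$$\cR[\psi]=\cR[U]+\frac{\dot\chi}z-(1-\chi)\Big(\frac{\Pi+\dot w+\chi}{z^2}+\frac{2U}z\Big).$$
Since $1/z\ge h$, it follows that
$$\cR[\psi]\le\cR[U-h]+\frac{\dot\chi}z+\chi(h^2\Pi+2hU)-(1-\chi)h^2\dot w.$$
By (\ref{Theta}) and $h<1$, we have $\dot\chi\le2(1-h)\chi$. Also $\Theta\ge\chi$ and $1/z=h+wh^2/(1-wh)$. Inserting (\ref{RU}), we obtain
\begin{align*}
\cR[\psi]\le{}&h^3\kappa N^2(2N-4+8\kappa N)+h\chi\,\varepsilon(2\varepsilon-3)-(1-\chi)h^2\dot w\\
&+h^2\chi\Big(4h\kappa N^2-2+\frac{2w(1-h)}{1-wh}\Big).
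\end{align*}
The second term is positive only if $\varepsilon>3/2$, which forces $N>3B>6$. In that case we use $h\chi\le2h\kappa B=2\kappa(2-\varepsilon)$ and $(2-\varepsilon)(2\varepsilon-3)\le1/8$. They show that the second term is at most $\kappa\varepsilon/4\le h^3\kappa N^3/9$.

Since $N\le M(y)$, definition (\ref{Phi}) now shows that the first two terms add up to at most $h^3(1-\Pi)\Phi(y)=h^2\dot w$. By Lemma 2.3, $\dot w\le0.51h$ and $\kappa N^2\le0.29$. Together with $w\le3/5$, this gives
$$\cR[\psi]\le h^2\chi\Big(1.7h-2+\frac{1.2(1-h)}{1-0.6h}\Big)=-h^2\chi\,\frac{0.8-1.7h+1.02h^2}{1-0.6h}\le0.$$
The last quadratic has negative discriminant. \hfill$\Box$

\medskip\noindent{\bf Lemma 4.2.} {\it Let $\sigma>s_c$, and put $\Lambda=2X+\Pi-S$ and $\chi=2k\Lambda_+$. Then
$$\psi=\kappa-\frac{1+\Pi-\chi}{X-w_1}$$
is a barrier on any subinterval of $[\tau_1,\tau_*]$ on which $\chi\le1$.}

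\medskip\noindent{\it Proof.} Write $w=w_1$. Here $\Pi\le0\le\kappa$, $q>0$ and $Y=q(\Lambda-1)$. By Lemma 3.3, $w\le1-k$, that is, $w(1+\kappa)\le1$.

Where $\Lambda\le0$, formula (\ref{Rz}) gives $z\cR[\psi]\le2h(-q-\Pi)=-4\kappa\le0$.

Where $\Lambda>0$, we have $\chi=2\Pi+\Theta$ and $(1+\kappa)\chi=2\kappa\Lambda$. By (\ref{Pi}) and (\ref{Theta}),
$$\dot\chi+2\kappa\chi\le4(\kappa-hq)(\Lambda-1)+4h\Pi-2h\chi.$$
Insert this into (\ref{Rz}) and use $2\kappa-hq=h\Pi$. We get
$$z\cR[\psi]\le2h\Pi\Big[\Lambda\Big(1-\frac k{1-wh}\Big)+1-w(1+\kappa)\Big]+\chi\Big(\frac{\chi-1}z-2h\Big).$$
The square bracket is nonnegative because $k\le1-w\le1-wh$. Hence $\cR[\psi]\le0$. \hfill$\Box$

\medskip\noindent{\bf Lemma 4.3.} {\it Let $(w,\theta)=(9/25,\,7/10)$ if $\mu\le4$, and $(w,\theta)=(3/5,\,2/5)$ if $\mu>4$. Put $a(X)=(X-1)\min\{\theta X,2\}$. Then
$$\psi=\kappa-\frac{1+\Pi-a(X)\kappa}{X-w}$$
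satisfies $\cR[\psi]<0$ almost everywhere on $(\tau_*,\infty)$.}

\medskip\noindent{\it Proof.} Write $K=-\kappa\in(0,1)$ and $c=1-w$. Then
$$\Pi=-(2X-1)K-\eta,\qquad\dot K=2(1-K)\big((1-h)K+h\eta\big),$$
and $2X+\Pi-n\le(1-K)(2X-n)$. Apply (\ref{Rz}) with $\chi=-aK$, and drop the nonpositive term $-\eta K(a'+a/z)$. This gives
$$z\cR[\psi]\le2h\eta(1-K)(2X-n-c-a)+KQ,$$
where
$$Q=-2(1-K)\big(c(2-h)+a(1-h)\big)+2aK+\Big(a'+\frac az\Big)\big(1-(2X-1)K\big)+\frac{a^2K}z.$$
For fixed $X$, the expression $Q$ is affine in $K$. At $K=1$ it equals
$$2\big(a-(X-1)a'\big)+a(a-2X+2)/z.$$
This is nonpositive, since $a/(X-1)$ is nondecreasing and at most $2$. Denote the value of $Q$ at $K=0$ by $-2h\Sigma$, and put $D=2X-2-c-a$. Then
\begin{equation}\label{tail}
z\cR[\psi]\le\frac{2h(1-K)}{u'^2}\big(\Gamma\,(D+2-n)-|G|\,\Sigma\big),
\end{equation}
where
$$2\Sigma=2c(2X-1)+2a(X-1)-Xa'-Xa/z.$$

If $X>2/\theta$, then $D=-c<0$ and $2\Sigma>4(X-1)^2-4X>0$. So the right side of (\ref{tail}) is negative.

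Now let $X<2/\theta$ and $\xi=X-1>0$. We have
$$X(X-1)/z=X-c-wc/z\le X-c-wc/X,$$
and therefore
$$2\Sigma\ge2c(2\xi+1)+\theta\big(2\xi^3-\xi^2-(4+w)\xi-1-w^2\big).$$
If $\mu\le4$, then $D=-0.7\xi^2+1.3\xi-0.64<0$ and
$$2\Sigma\ge1.4\,\xi(\xi-0.5)^2+0.7\xi^2-0.85\xi+0.48>0.$$
Again the right side of (\ref{tail}) is negative. If $\mu>4$, then
$$D=0.8\xi-0.4(\xi-1)^2=1.2-0.4(\xi-2)^2,$$
$$\Sigma-0.16\xi^2\ge0.4\big(\xi(\xi-0.75)^2+0.6\xi^2-0.8625\xi+0.32\big)>0.$$
(In all three sign assertions, the quadratic has negative discriminant.) Thus $D\le6/5$ and $\Sigma>D_+^2/4$. By Lemma 2.2, the right side of (\ref{tail}) is negative in this case too. \hfill$\Box$

\subsection{Behaviour at infinity}

\noindent{\bf Lemma 4.4.} {\it The solution of (\ref{lin}) satisfies $v<0$ and $v'<0$ for all large $r$, and $v\to-\infty$.}

\medskip\noindent{\it Proof.} We first show that $\varphi>0$ everywhere and that $\rho\ge\psi$ on $[\tau_*,\infty)$, where $\psi$ is either $\kappa$ or the barrier of Lemma 4.3.

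If $\sigma\le s_c$, this holds with $\psi=\kappa$, by (\ref{Rk}) and Lemma 3.2. So let $\sigma>s_c$. For the same reason, we are done as soon as $\rho\ge\kappa$ at some time in $[\tau_1,\tau_*]$ up to which $\varphi$ is positive. By Lemma 4.1, $\varphi>0$ on $(\tau_0,\tau_1]$ and
$$\rho(\tau_1)\ge\kappa_1-\frac{(1-\Theta_1)_+}{X_1-w_1}.$$
If $\Theta_1\ge1$, we are done. Otherwise the right side is the value at $\tau_1$ of the barrier of Lemma 4.2, and we continue with that barrier. If its $\chi$ reaches $1$, then $\rho\ge\kappa$ at that time and we are done. If not, we arrive at $\tau_*$, where $\kappa=\chi=0$, with
$$\rho\ge-\frac{1+\Pi}{X-w_1}.$$
If $1+\Pi\le0$ at $\tau_*$, we are done. Otherwise the inequality remains true when $w_1$ is replaced by the constant $w\ge w_1$ of Lemma 4.3, and the barrier of that lemma applies.

For either choice, $\psi$ is bounded and $\cR[\psi]<0$ on $(\tau_*,\infty)$. By (\ref{wr}), the Wronskian $\Psi(\dot\varphi-\psi\varphi)$ is nonnegative and strictly increasing there. Also $\psi=\kappa$ or $\psi\le\kappa+\dot z/z$. So $\Psi\le C\sqrt H$, which decays exponentially in $r$.

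For large $r$ we have $f'(u)<0$, so $rvv'$ is increasing. Suppose it stays negative. Then $|v|$ and $|rv'|$ decrease, so $\varphi$ and $\dot\varphi$ are $O(r^{3/2})$. The Wronskian then tends to $0$, which is impossible. Hence $vv'>0$ for large $r$. Since $u'<0<u''$ there and $\varphi>0$, both $v$ and $v'$ are negative. Then $rv'$ is negative and decreasing, so $v\to-\infty$. \hfill$\Box$

\section{Uniqueness and nondegeneracy}

\noindent{\it Proof of Theorem 1.1.} By Theorem A, it suffices to show that (\ref{ode}) has at most one radial ground state. We use the shooting argument of \cite{Kw,Mc}. For $\gamma>0$, let $u_\gamma$ solve (\ref{ode}) with $u_\gamma(0)=\gamma$ and $u_\gamma'(0)=0$.

Let $\mathcal N$ be the set of $\gamma$ for which $u_\gamma$ has a zero. Let $\mathcal P$ be the set of $\gamma$ for which the energy $E$ becomes negative before any zero of $u_\gamma$. Both sets are open. They are disjoint, because $E$ is nonincreasing and $E\ge0$ at a zero.

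If $\gamma\notin\mathcal P$, then $\gamma^2>s_0$, and $u_\gamma$ decreases as long as it is positive. Indeed, at a first critical point we would have $f(u_\gamma)\le0$ and hence $E<0$. If also $\gamma\notin\mathcal N$, then $u_\gamma$ tends to a zero of $f$ with nonnegative energy, which must be $0$. So the closed set $\mathcal G=(0,\infty)\setminus(\mathcal N\cup\mathcal P)$ is exactly the set of heights of ground states.

Let $\gamma\in\mathcal G$ and $u=u_\gamma$. Then $\partial_\gamma u_\gamma=v$. By Lemma 4.4, we can choose $R$ such that $v(R)<0$, $v'(R)<0$ and $f'<0$ on $[0,2u(R)]$. Let $\gamma'\ne\gamma$ be close to $\gamma$, and put
$$\zeta=\frac{u-u_{\gamma'}}{\gamma'-\gamma}.$$
Then $u_{\gamma'}>0$ on $[0,R]$, $u_{\gamma'}(R)<2u(R)$, $\zeta(R)>0$ and $\zeta'(R)>0$. For $r\ge R$, as long as $0\le u_{\gamma'}\le2u(R)$, the function $(r\zeta')'$ has the sign of $\zeta$. Hence $\zeta\ge\zeta(R)$ there.

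Suppose $\gamma'>\gamma$. Then $u_{\gamma'}\le u-(\gamma'-\gamma)\zeta(R)$ as long as $u_{\gamma'}$ is positive, so $\gamma'\in\mathcal N$. Suppose $\gamma'<\gamma$ and $\gamma'\notin\mathcal P$. Then $u_{\gamma'}$ decreases and stays above $(\gamma-\gamma')\zeta(R)>0$, which is impossible. So $\gamma'\in\mathcal P$.

Thus every point of $\mathcal G$ is isolated, with $\mathcal P$ immediately on its left and $\mathcal N$ immediately on its right. If $\mathcal G$ had two points, it would have two consecutive ones. The open interval between them would be covered by the disjoint open sets $\mathcal N$ and $\mathcal P$ and would meet both. This contradicts connectedness. \hfill$\Box$

\medskip\noindent{\it Proof of Theorem 1.2.} We use the normalization (\ref{ode}), with $u$ radial about the origin. A bounded solution of the linearized equation is smooth and has bounded gradient. Each of its angular Fourier coefficients $V(r)$ of order $l\ge0$ is regular at $0$ and satisfies
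$$V''+\frac{V'}r-\frac{l^2}{r^2}V+f'(u)V=0.$$
If $l=0$, then $V$ is a multiple of $v$, so $V=0$ by Lemma 4.4. If $l\ge1$, the quotient $W=V/|u'|$ satisfies
$$(ru'^2W')'=(l^2-1)\frac{u'^2W}r.$$
The flux $ru'^2W'=r(u''V-u'V')$ tends to $0$ both at $0$ and at $\infty$. For $l=1$ this shows that $W$ is constant, which gives $\partial_1u$ and $\partial_2u$. For $l\ge2$ and $V\not\equiv0$, we may assume $W>0$ near $r=0$. The flux is then positive and increasing for all $r$, a contradiction. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AKG} Adimurthi, A. Karthik, J. Giacomoni, Uniqueness of positive solutions of a $n$-Laplace equation in a ball in $\R^n$ with exponential nonlinearity, J. Differential Equations 260 (2016) 7739--7799.

\bibitem{AP} F.V. Atkinson, L.A. Peletier, Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\R^2$, Arch. Rational Mech. Anal. 96 (1986) 147--165.

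\bibitem{BGK} H. Berestycki, T. Gallou\"et, O. Kavian, \'Equations de champs scalaires euclidiens non lin\'eaires dans le plan, C. R. Acad. Sci. Paris S\'er. I 297 (1983) 307--310.

\bibitem{Cao} D.M. Cao, Nontrivial solution of semilinear elliptic equation with critical exponent in $\R^2$, Comm. Partial Differential Equations 17 (1992) 407--435.

\bibitem{CLXZ} L. Chen, G. Lu, Y. Xue, M. Zhu, Uniqueness of positive solutions to elliptic equations with the critical exponential growth on the unit disc and its applications, preprint, 2022.

\bibitem{Co} C.V. Coffman, Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions, Arch. Rational Mech. Anal. 46 (1972) 81--95.

\bibitem{DKM} V.D. Dinh, S. Keraani, M. Majdoub, Long time dynamics for the focusing nonlinear Schr\"odinger equation with exponential nonlinearities, Dyn. Partial Differ. Equ. 17 (2020) 329--360.

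\bibitem{Es} J.R. Espinosa, A fresh look at the calculation of tunneling actions, J. Cosmol. Astropart. Phys. 07 (2018) 036.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. in Math. Suppl. Stud. 7A (1981) 369--402.

\bibitem{IMN} S. Ibrahim, N. Masmoudi, K. Nakanishi, Scattering threshold for the focusing nonlinear Klein-Gordon equation, Anal. PDE 4 (2011) 405--460.

\bibitem{Kw} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989) 243--266.

\bibitem{Ma} M. Majdoub, Bound states at Trudinger-Moser growth: obstructions, pairing and bubbling, arXiv:2611.01575.

\bibitem{Mc} K. McLeod, Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\R^n$, II, Trans. Amer. Math. Soc. 339 (1993) 495--505.

\bibitem{MS} K. McLeod, J. Serrin, Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\R^n$, Arch. Rational Mech. Anal. 99 (1987) 115--145.

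\bibitem{Mo} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971) 1077--1092.

\bibitem{PeS} L.A. Peletier, J. Serrin, Uniqueness of positive solutions of semilinear equations in $\R^n$, Arch. Rational Mech. Anal. 81 (1983) 181--197.

\bibitem{PS} P. Pucci, J. Serrin, Uniqueness of ground states for quasilinear elliptic operators, Indiana Univ. Math. J. 47 (1998) 501--528; Uniqueness of ground states for quasilinear elliptic equations in the exponential case, ibid., 529--539.

\bibitem{RS} B. Ruf, F. Sani, Ground states for elliptic equations in $\R^2$ with exponential critical growth, in: Geometric Properties for Parabolic and Elliptic PDE's, Springer INdAM Ser. 2, Springer, 2013, pp. 251--267.

\bibitem{ST} J. Serrin, M. Tang, Uniqueness of ground states for quasilinear elliptic equations, Indiana Univ. Math. J. 49 (2000) 897--923.

\bibitem{Ta} C. Tarsi, Uniqueness of positive solutions of nonlinear elliptic equations with exponential growth, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003) 1409--1420.

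\bibitem{Tr} N.S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967) 473--483.

\end{thebibliography}
\end{document}
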